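\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\RP}{\mathbb{R}P}
\newcommand{\id}{\mathrm{id}}
\newcommand{\KO}{\widetilde{KO}}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Pin}{Pin}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem*{question}{Question}

\begin{document}

\title[Exotic involutions in every dimension above four]{Explicit exotic involutions of Euclidean spheres in every dimension above four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $n\ge5$ we write down a smooth free involution of the unit sphere $S^n\subset\R^{n+1}$ that is not conjugate to the antipodal map. The formula is a word of bounded length in rotations that depend on the coordinates through one fixed bump function. Explicit exotic involutions were previously available for $n=5,6,13,14$. An integer parameter in the formula yields at least $2^{\lfloor n/2\rfloor-5}$ conjugacy classes, and all conjugacy classes when $n=5,6$.
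\end{abstract}

\maketitle

\section{Introduction}

For $n\le3$, every smooth free involution of $S^n$ is conjugate by a diffeomorphism to the antipodal map $\alpha(x)=-x$; the case $n=3$ is due to Livesay \cite{livesay}. In higher dimensions there are other free involutions, called \emph{exotic}. Their orbit spaces are the fake real projective spaces covered by the standard sphere.

Hirsch and Milnor \cite{hm} found exotic involutions on $5$- and $6$-dimensional subspheres of an exotic $7$-sphere. Surgery theory produces many more \cite{ldm,wall}, and Fintushel and Stern \cite{fs} constructed one in dimension $4$. Atiyah and Bott \cite[Theorem 9.8]{ab} distinguished a large family of involutions of Brieskorn spheres. In these constructions the involution acts on a manifold that is recognized as a standard sphere only afterwards, and the identification is not written down.

Formulas on the Euclidean sphere itself were given by Abresch, Dur\'an, P\"uttmann and Rigas \cite{adpr}, for one involution in each of the dimensions $5,6,13,14$. Dur\'an and P\"uttmann \cite{dp} added explicit diffeomorphisms from $S^5$ and $S^{13}$ to Brieskorn spheres; see also \cite{hr}. These formulas rely on the cross products of $\R^3$ and $\R^7$. As far as we know, no formula has been given in any other dimension.

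In this paper we give formulas for free involutions $\rho_{n,k}$ of $S^n$, for all $n\ge5$ and $k\in\Z$, and prove that \emph{$\rho_{n,1}$ is exotic for every $n\ge5$} (Theorems~\ref{free} and~\ref{main}). The construction has the following features.

\begin{itemize}
\item The complexity does not grow with $n$. The map $\rho_{n,1}$ is composed of the antipodal map and at most $142$ twists, each of which rotates one block of coordinates by a rotation that is an explicit function of the remaining ones. No limit, flow or implicitly defined inverse occurs.

\item In place of a cross product we use the fact that diffeomorphisms with disjoint supports commute. This gives the dimensions $n\equiv1\bmod4$. Commutators of twists with controlled supports go back to Milnor's plumbing pairing \cite{milnor}. A second construction raises the dimension by one and gives the other residues.

\item We compute a $KO$-theoretic form of the Atiyah--Bott invariant for every $\rho_{n,k}$. It separates at least $2^{\lfloor n/2\rfloor-5}$ conjugacy classes. For $n=5,6$ every free involution of $S^n$ is conjugate to one of ours (Theorem~\ref{low}).

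\item There are two limitations. Our formulas are $C^\infty$, whereas those of \cite{adpr} are real analytic. We also obtain no formula for $n=4$, which is now the only dimension where exotic involutions exist and a formula is missing.
\end{itemize}

\subsection*{Preliminaries}
We write $e_0,e_1,\dots$ for the standard basis, so that $\R^{p+1}\subset\R^{q+1}$ for $p\le q$. On $S^p\times S^q$ we put $\alpha(x,y)=(-x,-y)$. Commutators are $[g,h]=ghg^{-1}h^{-1}$. We need two facts from real $K$-theory.

First, let $\varphi(n)$ be the number of integers $0<i\le n$ with $i\equiv0,1,2,4\bmod8$. Then $\varphi(n+8)=\varphi(n)+4$ and $\varphi(n)\ge\lfloor n/2\rfloor$. If $L$ is the canonical line bundle on $\RP^N$, then $\KO(\RP^N)$ is cyclic of order $2^{\varphi(N)}$, generated by $\lambda=1-L$ \cite[Theorem 7.4]{adams}. Note that $L\lambda=-\lambda$.

Second, let $f\colon Y\to P$ be a smooth map of closed manifolds with $\dim P-\dim Y=8$. Suppose that the stable bundle $f^*TP-TY$ has a spin structure; for us this always includes an orientation. Lift $f$ to an embedding into some $P\times\R^{8l}$. The Thom class \cite{abs} of the normal bundle and Bott periodicity define the Gysin map $f_!\colon KO(Y)\to KO(P)$; see \cite[Chapter IV]{karoubi}. It has these standard properties.
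\begin{enumerate}
\item[(G1)] The class $f_!(1)$ is additive under disjoint union, depends only on the bordism class of $f$ with its spin structure, and changes sign with the orientation.
\item[(G2)] Twisting the spin structure by $f^*\xi$, for a real line bundle $\xi$ on $P$, multiplies $f_!(1)$ by $\xi$.
\item[(G3)] If $f$ is transverse to a closed submanifold $P'\subset P$, then $f_!(1)$ restricts to $f'_!(1)$, where $f'\colon f^{-1}(P')\to P'$ has the induced spin structure.
\item[(G4)] If $Y\subset P$ is the transverse zero set of a section of a spin bundle of rank $8$, then $f_!(1)$ is the difference of its two half-spinor bundles.
\end{enumerate}

\section{Formulas for the involutions}\label{formulas}

The ingredients are the reflections and the bump function
\[
\theta_v(z)=z-2\frac{\langle z,v\rangle}{|v|^2}\,v\quad(v\ne0),\qquad
\beta(t)=\begin{cases}\exp\bigl(\frac{-4t^2}{1-4t^2}\bigr),&|t|<\frac12,\\[2pt] 0,&|t|\ge\frac12.\end{cases}
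\]
The function $\beta$ is smooth and even, with $0\le\beta\le1=\beta(0)$.

A \emph{symmetric isotopy} of $S^p\times S^q$ is a smooth family of diffeomorphisms $G_t$, $t\in[-1,1]$, such that
\[
\text{(S1)}\quad \alpha G_t\alpha=G_{-t},\qquad\qquad
\text{(S2)}\quad G_t=\id\ \text{ for }|t|\ge\tfrac12 .
\]
Thus $G_0$ commutes with $\alpha$ and is isotopic to the identity, although perhaps not through maps that commute with $\alpha$.

Let $n=p+q+1$. Write the points of $S^n\subset\R^{p+1}\times\R^{q+1}$ as $(rx,sy)$, where $x\in S^p$, $y\in S^q$, $r,s\ge0$ and $r^2+s^2=1$. For $r,s>0$ put
\begin{equation}\label{rho}
\rho_G(rx,sy)=(rx^*,sy^*),\qquad
(x^*,y^*)=G_{\beta(r)}^{-1}\,\alpha\,G_{\beta(r)}(x,y),
\end{equation}
and put $\rho_G=\alpha$ where $rs=0$. It remains to choose $G$. Given $n\ge5$ and $k\in\Z$, write
\[
n=2m+1+j,\qquad m\ge2\text{ even},\quad 0\le j\le3 .
\]
We define a symmetric isotopy $G^0$ of $S^m\times S^m$ and then enlarge the second factor $j$ times. The letters of $G^0$ are twists
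\[
A_t(x,y)=(x,\,a_t(x)y),\qquad B_t(x,y)=(b_t(y)x,\,y),
\]
with $a_t,b_t\colon S^m\to SO(m+1)$ as follows.

\subsection*{The case $m\ne2,6$}
Identify $\R^{m+1}$ with $\R e_0\oplus\C^{m/2}$ and write $x=x_0e_0+x'$ and $y=y_0e_0+y'$. Set
\begin{align*}
a_t(x)&=\theta_v\,\theta_{e_0},& v&=(2x_0-t)\,e_0+\beta(2x_0-t)\,x',\\
b_t(y)&=\theta_{y_0w+\beta(y_0)y'}\,\theta_w,& w&=\beta(t)\,e_0+t\,iy',
\end{align*}
with $b_t(\pm e_0)=1$, and
\begin{equation}\label{general}
G^0_t=\bigl[A_{-t},\,B_tA_tB_t^{-1}\bigr]^k .
\end{equation}

In words, $A_t$ gives $y$ one full turn in the plane of $e_0$ and $x'$ while $x$ crosses the band $|2x_0-t|<\frac12$. Likewise $B_t$ turns $x$ in the plane of $y'$ and $w$. As $t$ grows, the bands of $A_t$ and $A_{-t}$ slide into opposite hemispheres, and the plane of $B_t$ tilts until it is orthogonal to $e_0$.

\subsection*{The case $m=2,6$}
Here a shorter word is available. As in \cite{adpr}, identify $\R^{m+1}$ with the imaginary quaternions or the imaginary Cayley numbers. Set
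\begin{equation}\label{special}
a_t(x)z=b_t(x)z=(t+\beta(t)x)\,z\,(t+\beta(t)x)^{-1},\qquad G^0_t=(A_tB_t)^k .
\end{equation}

\begin{lemma}\label{base}
In both cases $G^0$ is a symmetric isotopy.
\end{lemma}

\begin{proof}
Let $m\ne2,6$. The vector $v$ never vanishes: if $2x_0=t$, then $|x_0|\le\frac12$ and $v=x'\ne0$. So $a_t(x)$ is smooth in $(t,x)$. It equals $1$ when $|2x_0-t|\ge\frac12$. For $y'\neq0$ the vector $w$ is nonzero and orthogonal to $y'$, so $y_0w+\beta(y_0)y'\ne0$. Moreover $b_t(y)=1$ for $|y_0|\ge\frac12$. Hence $b_t(y)$ is smooth as well.

When both $t$ and the argument change sign, $w$ is unchanged and the vectors $v$ and $y_0w+\beta(y_0)y'$ change sign. Therefore
\begin{equation}\label{parity}
a_{-t}(-x)=a_t(x),\qquad b_{-t}(-y)=b_t(y).
\end{equation}
This says that $\alpha A_t\alpha=A_{-t}$ and $\alpha B_t\alpha=B_{-t}$, and (S1) follows.

Now let $t\ge\frac12$. Then $A_t$ is the identity outside $U_+=\{x_0>0\}$, and $A_{-t}$ is the identity outside $U_-=\{x_0<0\}$. Since $\beta(t)=0$, both reflections in $b_t(y)$ fix $e_0$. Thus $B_t$ preserves the function $x_0$, and $B_tA_tB_t^{-1}$ is the identity outside $U_+$. As $U_+\cap U_-=\emptyset$, the commutator in \eqref{general} is trivial. The case $t\le-\frac12$ follows from (S1).

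For $m=2,6$, the element $t+\beta(t)x$ is nonzero, changes sign with $(t,x)$, and is real for $|t|\ge\frac12$. This gives \eqref{parity}, and $A_t=B_t=\id$ for $|t|\ge\frac12$.
\end{proof}

\subsection*{Raising the dimension}
Let $G$ be a symmetric isotopy of $S^m\times S^q$, where $q\ge m$. Its \emph{suspension} is the diffeomorphism $g$ of $S^m\times S^{q+1}$ given, for $y\in S^q$ and $|u|\le1$, by
\begin{equation}\label{susp}
g\bigl(x,\sqrt{1-u^2}\,y+ue_{q+1}\bigr)=\bigl(x^*,\sqrt{1-u^2}\,y^*+ue_{q+1}\bigr),
\quad (x^*,y^*)=G_u(x,y).
\end{equation}
It is smooth by (S2) and commutes with $\alpha$ by (S1). On $S^m\times S^{q+1}$ define
\begin{equation}\label{raise}
H_t(x,y)=\bigl(x,\ \theta_{\beta(t)x+te_{q+1}}\,\theta_{e_{q+1}}\,y\bigr),\qquad
G^+_t=g\,H_t\,g^{-1}.
\end{equation}
Finally, put $G^{i+1}=(G^i)^+$ and
\[
\rho_{n,k}=\rho_{G^j}.
\]
For $k=1$ the words $G^0,\dots,G^3$ have at most $8$, $17$, $35$ and $71$ letters. The inverse of a letter is obtained by transposing its rotation.

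\begin{theorem}\label{free}
For all $n\ge5$ and $k\in\Z$, the map $\rho_{n,k}$ is a smooth free involution of $S^n$.
\end{theorem}

\begin{proof}
The vector $\beta(t)x+te_{q+1}$ is nonzero because $x\perp e_{q+1}$. It changes sign with $(t,x)$ and is a multiple of $e_{q+1}$ for $|t|\ge\frac12$. So $H$ is a symmetric isotopy. Since $g$ commutes with $\alpha$, so is $G^+$. By Lemma~\ref{base} and induction, $G=G^j$ is a symmetric isotopy of $S^m\times S^{m+j}$.

For $r\ge\frac12$ we have $\beta(r)=0$, and $G_0$ commutes with $\alpha$. For small $r$ we have $\beta(r)\ge\frac12$, so $G_{\beta(r)}=\id$. Hence \eqref{rho} agrees with $\alpha$ near $\{rs=0\}$, and $\rho_G$ is smooth. On each level of $r$ it is conjugate to $\alpha$, so it is a free involution.
\end{proof}

\section{A crossed homomorphism on $\Diff^\alpha(S^p\times S^q)$}\label{crossed}

We now set up the invariant. It is a version of the one used by Atiyah and Bott \cite{ab}, and is closely related to the eta invariants in \cite{gilkey,oledzki}. The form below treats odd and even dimensions together.

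Fix $n\ge5$ and let $P=\RP^{n+8}$. The element
\[
\omega=\omega_n=8\lambda\in\KO(P)
\]
has order $2^{\varphi(n)+1}$. In particular $\omega\ne-\omega$.

Let $X$ be a compact manifold of dimension at most $n+1$ with a free involution. Denote its orbit space by $\bar X$ and the associated line bundle on $\bar X$ by $L$. Equivariant maps $X\to S^{n+8}$ exist, can be prescribed on the boundary, and are unique up to equivariant homotopy. For the induced map $f\colon\bar X\to P$, the bundle $f^*TP-T\bar X$ is stably
\[
\nu_X=(n+9)L-T\bar X .
\]
By a \emph{structure} on $X$ we mean an isomorphism class of spin structures on $\nu_X$. Equivariant diffeomorphisms transport structures. If $X$ is closed of dimension $n$ and has a structure $\sigma$, put
\[
\kappa(X,\sigma)=f_!(1)\in\KO(P).
\]
This class is reduced because $f$ is not onto. By (G1) it is independent of $f$ and is a bordism invariant of free involutions with structure.

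Reversing the orientation and twisting by $L$ generate an action of $\Gamma=\Z_2\times\Z_2$ on structures. This action commutes with restriction and with equivariant diffeomorphisms. If $X$ is simply connected and has a structure, the action is simply transitive, since $H^1(\bar X;\Z_2)=\{0,w_1(L)\}$. Let $\chi\colon\Gamma\to\{\pm1\}$ be the character that is $-1$ on both generators. From (G1), (G2) and $L\lambda=-\lambda$ we get
\begin{equation}\label{sign}
\kappa(X,\gamma\sigma)=\chi(\gamma)\,\kappa(X,\sigma).
\end{equation}
So for a free involution $\rho$ of $S^n$ that admits a structure, \emph{the class $\kappa(\rho)$ is well defined up to sign and is an invariant of the conjugacy class of $\rho$.}

\begin{lemma}\label{standard}
The antipodal map admits a structure, and $\kappa(\alpha)=\pm\omega$.
\end{lemma}

\begin{proof}
The subspace $\RP^n\subset P$ is the transverse zero set of a section of $8L=S^{n+8}\times_{\Z_2}\R^8$. The element $-1\in SO(8)$ lifts to the volume element of $\Spin(8)$. This lift has order two and acts as $+1$ and $-1$ on the two real $8$-dimensional half-spin modules. Thus $8L$ has a spin structure with half-spinor bundles $\R^8$ and $8L$. Now apply (G4).
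\end{proof}

Let $p,q\ge2$ and $n=p+q+1$. Cut $S^n$ along the level $r=s$, which we identify with $M=S^p\times S^q$, into
\[
N_1=\{r\le s\}\cong D^{p+1}\times S^q,\qquad N_2=\{r\ge s\}\cong S^p\times D^{q+1}.
\]
Let $\Diff^\alpha(M)$ be the group of diffeomorphisms of $M$ that commute with $\alpha$. For $g$ in this group, form $\Sigma_g$ by identifying $z\in\partial N_2$ with $g(z)\in\partial N_1$, using the collars given by $r$. The antipodal maps of the two pieces define a free involution of $\Sigma_g$.

\begin{lemma}\label{glue}
If $G$ is a symmetric isotopy of $M$, then $(S^n,\rho_G)$ is equivariantly diffeomorphic to $\Sigma_{G_0}$.
\end{lemma}

\begin{proof}
Let $\hat G\colon N_1\to N_1$ act on the level $r$ by $G_{\beta(r)}$. This is a diffeomorphism. It is the identity near $r=0$ and is given by $G_0$ near $\partial N_1$, where $r>\frac12$. So $\hat G$ and the identity of $N_2$ combine to a diffeomorphism $S^n\to\Sigma_{G_0}$. It is equivariant, since $\hat G\rho_G=\alpha\hat G$ on $N_1$ and $\rho_G=\alpha$ on $N_2$.
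\end{proof}

Call an element of $\Diff^\alpha(M)$ a \emph{reflection twist of $y$} if it has the form
\[
(x,y)\mapsto(x,\theta_{v(x)}R\,y),
\]
where $v\colon S^p\to\R^{q+1}\setminus\{0\}$ is odd and $R\in O(q+1)$ is constant with determinant $-1$. Reflection twists of $x$ are defined by exchanging the factors. The maps $A_0$ and $H_0$ are reflection twists of $y$, and $B_0$ is a reflection twist of $x$. For \eqref{special} this follows from $xzx^{-1}=-\theta_x z$, so that $R=-1$.

\begin{proposition}\label{cocycle}
There are a homomorphism $\epsilon\colon\Diff^\alpha(M)\to\{\pm1\}$ and a map $c\colon\Diff^\alpha(M)\to\KO(P)$ with the following properties.
\begin{enumerate}
\item $\Sigma_g$ has a structure for which $\kappa=\omega+c(g)$.
\item $c(gh)=c(g)+\epsilon(g)\,c(h)$.
\item If $A$ is a reflection twist of $y$, then $\epsilon(A)=-1$ and $c(A)=0$.
\item If $B$ is a reflection twist of $x$, then $\epsilon(B)=-1$ and $c(B)=-2\omega$.
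\end{enumerate}
\end{proposition}

\begin{proof}
The manifolds $M$, $N_1$, $N_2$ are simply connected and inherit structures from $S^n$. So each has four structures, and every structure on $M$ extends uniquely to $N_1$ and to $N_2$. Each $g\in\Diff^\alpha(M)$ acts on the structures of $M$ as an element $\gamma_g\in\Gamma$. Put $\epsilon(g)=\chi(\gamma_g)$. This is a homomorphism.

A \emph{filling} $Z$ is one of the manifolds $N_1$, $N_2$ together with an equivariant diffeomorphism $\iota$ from $M$ onto its boundary. We write $gZ$ for the filling obtained by replacing $\iota$ with $\iota g^{-1}$, and we let $N_1,N_2$ also denote the fillings with $\iota=\id$. Given a structure $\sigma$ on $M$ and fillings $Z,Z'$, extend $\sigma$ over both, reverse the orientation on $Z'$, and put
\[
\langle Z,Z'\rangle_\sigma=\kappa(Z\cup_M-Z').
\]
Take the cylinders on $Z\cup-Z'$ and on $Z'\cup-Z''$, and glue them along the copies of $Z'$ in their upper ends. The result is a bordism from the disjoint union of these two manifolds to $Z\cup-Z''$. Hence
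\begin{equation}\label{add}
\langle Z,Z'\rangle_\sigma+\langle Z',Z''\rangle_\sigma=\langle Z,Z''\rangle_\sigma .
\end{equation}
Also $\langle gZ,gZ'\rangle_{g_*\sigma}=\langle Z,Z'\rangle_\sigma$, so \eqref{sign} gives
\begin{equation}\label{move}
\langle gZ,gZ'\rangle_\sigma=\epsilon(g)\,\langle Z,Z'\rangle_\sigma .
\end{equation}

Call $\sigma$ \emph{normalized} if $\langle N_1,N_2\rangle_\sigma=\omega$. Such a structure exists by Lemma~\ref{standard}. Since $\omega\ne-\omega$, any two of them differ by an element of $\ker\chi$ and define the same pairing. We use this pairing and set
\[
c(g)=\langle N_2,gN_2\rangle=\langle N_1,gN_2\rangle-\omega .
\]
The union of $N_1$ and $gN_2$ is $\Sigma_g$, which proves (1). By \eqref{add} and \eqref{move},
\[
c(gh)=\langle N_2,gN_2\rangle+\langle gN_2,ghN_2\rangle=c(g)+\epsilon(g)c(h),
\]
which is (2).

Let $A(x,y)=(x,a(x)y)$ with $a(x)=\theta_{v(x)}R$. The same formula extends $A$ equivariantly over $N_2$. Thus the fillings $AN_2$ and $N_2$ are isomorphic, and $c(A)=0$. The extension fixes the core $\RP^p$ of $\bar N_2$ pointwise. Along the core it acts as the identity on $L$, and as $1\oplus a$ on
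\[
T\bar N_2=T\RP^p\oplus(L\otimes\R^{q+1}).
\]
This automorphism preserves orientation. It preserves a spin structure if and only if $a$ lifts to a section of the bundle of spin groups of $L\otimes\R^{q+1}$. That bundle is canonically trivial, because $-1$ acts trivially on the even Clifford algebra. A lift is therefore an \emph{even} map $S^p\to\Spin(q+1)$ covering $a$. But the two maps covering $a$ are
\[
x\mapsto\pm\frac{v(x)}{|v(x)|}\cdot\tilde R,
\]
where $\tilde R\in\Pin(q+1)$ covers $R$, and they are odd. So $A$ twists each structure by $L$, and $\epsilon(A)=-1$. This proves (3).

In the same way $B$ extends over $N_1$ and $\epsilon(B)=-1$. Therefore
\[
\omega+c(B)=\langle N_1,BN_2\rangle=\langle BN_1,BN_2\rangle=-\omega ,
\]
which proves (4).
\end{proof}

By (2) we have $c(g^{-1})=-\epsilon(g)c(g)$. So for every $g\in\Diff^\alpha(M)$ and every reflection twist $A$ of $y$,
\begin{equation}\label{double}
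c(gAg^{-1})=c(g)-\epsilon(g)\,c(g^{-1})=2c(g).
\end{equation}

\begin{lemma}\label{start}
We have $c(G^0_0)=2k\,\omega$ for $m=2,6$, and $c(G^0_0)=8k\,\omega$ otherwise.
\end{lemma}

\begin{proof}
The map $c$ is a homomorphism on $\ker\epsilon$, which contains $A_0B_0$ and all commutators. So we may take $k=1$. In the first case $c(A_0B_0)=-c(B_0)=2\omega$. In the second, put $C=B_0A_0B_0^{-1}$. Then \eqref{double} gives $c(C)=-4\omega$, and then $c(CA_0^{-1}C^{-1})=-8\omega$; the computation in \eqref{double} applies to $A_0^{-1}$, since it uses only $\epsilon(A)=-1$ and $c(A)=0$. Thus
\[
c([A_0,C])=c(A_0)-c(CA_0^{-1}C^{-1})=8\omega .\qedhere
\]
\end{proof}

\section{Restriction to invariant hypersurfaces}\label{restriction}

To follow the invariant through the step $G\mapsto G^+$, we compare $\Sigma_g$ with its equator. Restriction can lose an element of order two, but the factor $2$ in \eqref{double} removes this ambiguity.

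\begin{lemma}\label{step}
Let $G$ be a symmetric isotopy of $S^m\times S^q$ with $q\ge m\ge2$, and put $n=m+q+1$. If $c(G_0)=b\,\omega_n$ for an integer $b$, then $c(G^+_0)=2b\,\omega_{n+1}$.
\end{lemma}

\begin{proof}
Let $g$ be the suspension \eqref{susp}. It preserves $u$ and restricts to $G_0$ on $\{u=0\}$. So the last coordinate of $\R^{n+2}$ defines an odd smooth function $h$ on the $(n+1)$-manifold $\Sigma_g$. Zero is a regular value of $h$, and $h^{-1}(0)=\Sigma_{G_0}$. The differential of $h$ identifies the normal bundle of $\bar\Sigma_{G_0}$ with $L$. Hence $\nu_{\Sigma_g}=(n+10)L-T\bar\Sigma_g$ restricts to $\nu_{\Sigma_{G_0}}$, and a structure on $\Sigma_g$ induces one on $\Sigma_{G_0}$.

Choose an equivariant map $F\colon\Sigma_g\to S^{n+8}$. The map $(F,h)/\sqrt{1+h^2}$ to $S^{n+9}$ is equivariant and transverse to $S^{n+8}$, with preimage $\Sigma_{G_0}$. By (G3), the restriction
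\[
i^*\colon\KO(\RP^{n+9})\to\KO(\RP^{n+8})
\]
sends $\kappa(\Sigma_g)$ to $\kappa(\Sigma_{G_0})$.

Give $\Sigma_g$ the structure that extends a normalized structure on $\partial N_1$. The structure induced on the piece $N_1\cap h^{-1}(0)$ of $\Sigma_{G_0}$ does not depend on $G$. Taking $G_t=\id$ and using $i^*\omega_{n+1}=\omega_n$, we see that it is normalized too. Consequently $i^*c(g)=c(G_0)$, that is,
\[
c(g)-b\,\omega_{n+1}\in\ker i^* .
\]
The map $i^*$ is onto, so its kernel has order $2^{\varphi(n+1)-\varphi(n)}\le2$. Hence $2c(g)=2b\,\omega_{n+1}$. Finally, $c(G_0^+)=c(gH_0g^{-1})=2c(g)$ by \eqref{double}.
\end{proof}

For $n=2m+1+j$ as in Section~\ref{formulas}, put
\[
\ell=\begin{cases}j+1,&m=2,6,\\ j+3,&\text{otherwise.}\end{cases}
\]

\begin{theorem}\label{main}
Let $n\ge5$. Then $\kappa(\rho_{n,k})=\pm(1+2^\ell k)\,\omega$. Hence $\rho_{n,k}$ and $\rho_{n,k'}$ can be conjugate only if
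\[
1+2^\ell k\equiv\pm(1+2^\ell k')\pmod{2^{\varphi(n)+1}} .
\]
In particular, $\rho_{n,1}$ is not conjugate to the antipodal map, and the involutions $\rho_{n,k}$ with
\[
0\le k<K(n):=2^{\varphi(n)+1-\max(\ell,2)}
\]
are pairwise non-conjugate. We have $K(n)\ge\max\bigl(2,\,2^{\lfloor n/2\rfloor-5}\bigr)$.
\end{theorem}

\begin{proof}
Lemma~\ref{start} and $j$ applications of Lemma~\ref{step} give $c(G^j_0)=2^\ell k\,\omega$. Lemma~\ref{glue} and Proposition~\ref{cocycle}(1) then give the value of $\kappa$. The congruence follows because $\omega$ has order $2^{\varphi(n)+1}$.

If $\ell\ge2$, the minus sign is impossible modulo $4$, so the congruence says $k\equiv k'\bmod K(n)$. If $\ell=1$, the numbers $1+2k$ in the stated range are the odd numbers between $0$ and $2^{\varphi(n)}$. These are distinct up to sign modulo $2^{\varphi(n)+1}$.

Since $\ell\le6$, we have $K(n)\ge2^{\varphi(n)-5}$. For $n\ge13$ this is at least $4$, and the smaller dimensions are in the following table.
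\[
\begin{array}{c|cccc|cccc|cccc}
n&5&6&7&8&9&10&11&12&13&14&15&16\\ \hline
\varphi(n)&3&3&3&4&5&6&6&7&7&7&7&8\\
\ell&1&2&3&4&3&4&5&6&1&2&3&4\\
K(n)&4&4&2&2&8&8&4&4&64&64&32&32
\end{array}
\]
Thus $K(n)\ge2$ for all $n\ge5$. So $\kappa(\rho_{n,1})$ differs from $\pm\omega$, which by Lemma~\ref{standard} is the invariant of $\alpha$.
\end{proof}

In the two lowest dimensions the list is complete.

\begin{theorem}\label{low}
For $n=5,6$, every smooth free involution of $S^n$ is conjugate to exactly one of $\rho_{n,0}$, $\rho_{n,1}$, $\rho_{n,2}$, $\rho_{n,3}$.
\end{theorem}

\begin{proof}
These four are pairwise non-conjugate by Theorem~\ref{main}. It is known that there are at most four classes \cite{ldm}; we recall the count. It suffices to bound the smooth structure set of $\RP^n$, for which we use the surgery exact sequence and the $L$-groups of $\Z_2$ \cite[\S13A]{wall}.

The groups $\pi_i(G/O)$ for $i=1,\dots,6$ are $0,\Z_2,0,\Z,0,\Z_2$. So $\RP^5$ has at most four normal invariants, and $\RP^6$ has at most eight. The group $L_6(\Z_2,+)\cong\Z_2$ comes from the trivial group and acts by connected sum with a homotopy $5$-sphere, hence trivially. This settles $n=5$. For $n=6$ we have $L_7(\Z_2,-)=0$. Connected sum with the framed $S^3\times S^3$ of Arf invariant one permutes the normal invariants and changes the surgery obstruction. So at most four of them have vanishing obstruction.
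\end{proof}

\section{The relation to Brieskorn involutions}

We close by comparing the case $j=0$ with classical examples. Nothing above depends on this comparison.

The vector $v(x)$ defining $a_0$ has positive inner product with $x$, so it can be deformed linearly to $x$ through odd nowhere vanishing maps. The same holds for $b_0$. Since $m$ is even, $\theta_{e_0}$ can be joined to $-1$ in $O(m+1)$. Therefore $A_0$ and $B_0$ are isotopic within $\Diff^\alpha(S^m\times S^m)$ to the involutions
\[
(x,y)\mapsto(x,-\theta_xy),\qquad (x,y)\mapsto(-\theta_yx,y).
\]
The product of these two is
\[
\psi(x,y)=(\theta_y\theta_x\,x,\ \theta_y\theta_x\,y).
\]
So $G_0^0$ is equivariantly isotopic to $\psi^{4k}$ in \eqref{general}, and equals $\psi^k$ in \eqref{special}.

The powers of $\psi$ are Bredon's gluing maps \cite[I.7 and V.9]{bredon}. The manifold $\Sigma_{\psi^l}$ is $O(m+1)$-equivariantly diffeomorphic to the Brieskorn sphere
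\[
W_d^{2m+1}=\{z_0^d+z_1^2+\dots+z_{m+1}^2=0\}\cap S^{2m+3},\qquad d=|2l+1| .
\]
Under this identification $\alpha$ becomes the Calabi involution $(z_0,z)\mapsto(z_0,-z)$. Thus, for $n\equiv1\bmod4$, our formulas realize on the Euclidean sphere all Calabi involutions with $d\equiv\pm1\bmod8$, and for $n=5,13$ all those with $d$ odd. In these dimensions the congruence of Theorem~\ref{main} is the one in \cite[Theorem 9.8]{ab}.

Up to isotopy and inversion, $\psi$ is the square of the Dehn twist along the diagonal of $S^m\times S^m$. It is known that for even $m$ the eighth power of this twist is smoothly isotopic to the identity; see \cite{krw} and the references there. For $m=2,6$ an explicit isotopy from its square to the identity is in \cite{avdek}. Lemma~\ref{base} supplies a formula for such an isotopy on $S^m\times S^m$ for every even $m$.

Our method leaves the following open.

\begin{question}
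Are there real analytic, or even rational, closed formulas for exotic involutions of $S^n$ for all $n\ge5$? The proof of Lemma~\ref{base} uses disjoint supports, so a different argument would be needed.
\end{question}

\begin{question}
Can every value $\kappa=\pm(1+8k)\omega$ be realized by a formula of this kind in every dimension $n\ge5$? Each step \eqref{raise} costs a factor of two, so in general we obtain only those with $2^j\mid k$.
\end{question}

\begin{question}
Is there a closed formula for an exotic involution of $S^4$?
\end{question}

\end{document}
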